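# An exact stability criterion for the solitons and compactons of fully nonlinear evolution equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all growing and neutral modes of the solitons of $u_t+f(u)_x+g(u)_{xxx}=0$, for arbitrary smooth $f$ and $g$ with $g'>0$, and of the compactons of the Rosenau–Hyman $K(n,m)$ equations. A wave $\phi$ of speed $c$ is spectrally stable if and only if $\frac{d}{dc}\int G(\phi)\,d\xi\ge0$, where $G$ is a primitive of $g$. Otherwise it has exactly one growing mode, and its growth rate is real. No Hamiltonian structure is needed: a phase-space analysis of the eigenvalue problem shows that a normalized Evans function maps the first quadrant into the upper half-plane. For solitons, a positive slope also gives exponential decay of the linearized flow in a weighted norm, modulo changes of position and speed. The $K(n,m)$ compactons are spectrally stable exactly when $n\le3m+2$. All bright $K(n,m)$ solitons are stable when $n\le5(m+2)/3$, while dark solitons lose stability with depth when $m\ge2$.

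## 1. Introduction

Phase-space methods can be applied to a travelling wave in two ways. They describe the ordinary differential equation for its profile, and they can also describe the eigenvalue problem that governs its perturbations. Choudhuri, Talukdar and Das [1] took the first route for the fully nonlinear evolution (FNE) equations of Rosenau and Hyman [2],
$$u_t-A(u^n)_x+(u^m)_{xxx}=0,\tag{1}$$
known as the $K(n,m)$ equations. For $n,m\in\{2,3\}$ they classified the equilibria of a reduced profile equation, associating centres with compactons and saddles with solitons. This does not tell whether the waves are stable in time. The present paper takes the second route. It treats (1) for all real $n,m>1$, and the solitons of the general equation
$$u_t+f(u)_x+g(u)_{xxx}=0.\tag{2}$$

The model case is the generalized KdV equation, $g(u)=u$. Its linearization about a soliton $\phi(\xi)$, $\xi=x-ct$, is
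$$h_t=(Lh)_\xi,\qquad L=-\partial_\xi^2+c-f'(\phi).\tag{3}$$
The form $\int hLh$ is conserved and has one negative direction. Hence there is at most one growing mode, and the sign of $\frac{d}{dc}\int\phi^2$ decides whether it occurs [3–5]. Pego and Weinstein obtained the instability from the Evans function [4] and introduced decay estimates in weighted spaces [6]. Nonzero imaginary eigenvalues have been excluded by virial identities, for power nonlinearities [7,8] and for general $f$ in a range of speeds [9].

Energy methods also apply to Hamiltonian variants of (1) [10–12]. Equation (1) itself has a Hamiltonian form for special exponents. For $n=m$, Hyman [13] discusses this form, slope conditions for the compactons, and waves on a constant background. For a family containing $K(m,m)$, Villatoro [14] computes the spectrum of the self-adjoint factor of the linearization, but has only numerical evidence on the linearization itself. For general $f$ and $g$, I know of no conserved quadratic form, and of no earlier bound on the number of growing modes.

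The argument below uses only the reflection symmetry of the wave and the monotonicity of each half of it. The Evans function and the weighted space come from [4,6]. The use of ratios of solutions of a third-order equation, linked by a bilinear identity, resembles the theory of the cubic string of Lundmark and Szmigielski [15].

## 2. The eigenvalue problem for FNE equations

We consider two kinds of waves $u=\phi(\xi)$.

* A *soliton* of (2) is a nonconstant smooth wave tending to a constant $b$ as $\xi\to\pm\infty$, with $c>f'(b)$. The functions $f,g$ are smooth, with $g'>0$, near the closure of its range.
* A *compacton* is the one-hump, nonnegative, compactly supported wave of (1) with $A<0$, $n,m>1$ and $c>0$. We scale $A$ to $-1$ and put $b=0$.

Replacing $u$, $f$, $g$ by $\pm(u-b)$, $\pm(f-f(b))$, $\pm(g-g(b))$, we may assume $b=f(0)=g(0)=0$ and $\phi\ge0$. In the variable $W=g(\phi)$ the profile equation has the familiar Newtonian form, at every energy. For our waves,
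$$W''=c\phi-f(\phi),\qquad \tfrac12W'^2=\int_0^\phi g'(s)\,(cs-f(s))\,ds.\tag{4}$$
After a translation $\phi$ is even, and it is positive exactly on an interval $(-\ell,\ell)$. Moreover $\phi'>0$ on $(-\ell,0)$ and $\nu:=-W''(0)>0$. Below, $C$ denotes positive constants that may change from line to line.

For a soliton, $\ell=\infty$ and $\phi\sim Ce^{\mu_0\xi}$ at $-\infty$, where $\mu_0^2=(c-f'(0))/g'(0)$. For a compacton, $\ell<\infty$. With $d=\xi+\ell$ and $\sigma=2/(m-1)$, equation (4) gives, as $d\downarrow0$,
$$\phi\sim Cd^\sigma,\quad\phi'\sim Cd^{\sigma-1},\quad W\sim Cd^{\sigma+2},\quad W'\sim Cd^{\sigma+1},\quad W''\sim Cd^\sigma.\tag{5}$$

The waves depend smoothly on $c$ at fixed background. Put
$$P(c)=\int G(\phi)\,d\xi,\qquad G(u)=\int_b^u(g(s)-g(b))\,ds,$$
so that $P'(c)=\int W\partial_c\phi\,d\xi$.

With $\rho=g'(\phi)$, the linearized equation is
$$h_t=\mathcal Ah:=\big[(c-f'(\phi))h-(\rho h)''\big]'.\tag{6}$$
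On $(-\ell,\ell)$ we have $\mathcal Ah=(L(\rho h))'$, where now
$$L=-\partial_\xi^2+U,\qquad U=\frac{c-f'(\phi)}{\rho}.$$
Differentiating (4) gives
$$LW'=0,\qquad L\,\partial_cW=-\phi.\tag{7}$$
The second element $W'\int W'^{-2}$ of the kernel of $L$ is unbounded at $-\ell$. The product $L\rho$ is not symmetric, which is why the argument for (3) fails.

For $\operatorname{Re}\lambda\ge0$, a *mode with exponent $\lambda$* is a nonzero $h\in L^1_{\rm loc}(\mathbb R)$ that solves $\mathcal Ah=\lambda h$ in distributions, is integrable near $+\infty$, and is bounded near $-\infty$. Non-decaying tails behind the wave are allowed. No boundary condition is imposed at the edges of a compacton.

**Theorem 1.** *Let $\phi$ be a soliton or a compacton. The modes with exponent $0$ are the multiples of $\phi'$.*

*(a) If $P'(c)\ge0$, there is no other exponent with $\operatorname{Re}\lambda\ge0$.*

*(b) If $P'(c)<0$, there is exactly one other. It is real and positive, and its mode is integrable and unique up to a factor.*

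In case (a) we call the wave spectrally stable. The rest of this section reduces the theorem to a question about the zeros of one function.

### Two special solutions

Consider on $(-\ell,\ell)$ the equations
$$w''=Uw+\lambda a,\quad w=\rho a',\qquad\text{and}\qquad y''=Uy+\lambda z/\rho,\quad y=z'.\tag{8}$$
On $(-\ell,0)$, by (7), both take the cyclic form
$$Y_1'=\alpha Y_2,\qquad Y_2'=Y_3/W'^2,\qquad Y_3'=\lambda\gamma Y_1,\tag{9}$$
with positive $\alpha$ and $\gamma$. The two choices are
$$Y=(a,\ w/W',\ W'w'-W''w),\qquad(\alpha,\gamma)=(\phi',W'),$$
$$Y=(z,\ y/W',\ W'y'-W''y),\qquad(\alpha,\gamma)=(W',\phi').$$
We select the solutions that are smallest at $-\ell$. They will be analytic in $\lambda$ near the closed right half-plane and real for real $\lambda$. At $\lambda=0$ they reduce to $a=\phi$ and $z=W$.

*Solitons.* Both equations (8) have at $-\infty$ the characteristic equation
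$$g'(0)\,\mu(\mu-\mu_0)(\mu+\mu_0)=\lambda.\tag{10}$$
For $\operatorname{Re}\lambda>0$ no root is imaginary, so exactly one has positive real part, as for real $\lambda$. On the line $\operatorname{Re}\mu=\mu_0$ the left side has real part $-3g'(0)\mu_0(\operatorname{Im}\mu)^2$. Thus, for $\operatorname{Re}\lambda\ge0$ and $\lambda\ne0$, one simple root $\mu$ has $\operatorname{Re}\mu>\mu_0$, and the others have real part at most $0$.

We use two standard facts about linear equations with exponentially convergent coefficients [4,16]. Their solutions correspond asymptotically, with derivatives, to those of the limiting equation. The solution belonging to a simple root of largest real part is unique up to a factor and is analytic in the parameter. We take $a$ and $z$ asymptotic to positive multiples of $e^{\mu\xi}$.

*Compactons.* Solve (9) by iteration from $Y(-\ell)=(0,1,0)$. Here $\alpha\sim Cd^{j-1}$ and $\gamma\sim Cd^{2\sigma+1-j}$, with $j=\sigma$ or $j=\sigma+2$. By (5), the map $Y_2\mapsto\int W'^{-2}\int\gamma\int\alpha Y_2$ turns a bound $d^i$ into $Cd^{i+1}/(i+1)$. So the series converges for every complex $\lambda$.

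Put $\alpha_1=\int_{-\ell}^\xi\alpha$ and $\gamma_1=\int_{-\ell}^\xi\gamma\alpha_1$. The first iteration gives, for some $C_0>0$,
$$\begin{aligned}
Y_2&=1+C_0\lambda d+o(d),\\
Y_1&=\alpha_1\Big(1+\tfrac{j}{j+1}C_0\lambda d+o(d)\Big),\\
Y_3&=\lambda\gamma_1\Big(1+\tfrac{j}{j+1}\tfrac{2\sigma+2}{2\sigma+3}C_0\lambda d+o(d)\Big).
\end{aligned}\tag{11}$$
In particular $a'$ is integrable at $-\ell$, and $a,w,w',z,y,y'$ all tend to $0$ there.

In both cases, (8) continues the solutions through $\xi=0$. Define the Evans function
$$D(\lambda)=(\lambda za+yw'+y'w)\big|_{\xi=0}.$$

**Lemma 1.** *The modes with exponent $0$ are the multiples of $\phi'$. If $\lambda\ne0$ is an exponent, then $D(\lambda)=0$ and the mode is unique up to a factor. If $\lambda>0$ and $D(\lambda)=0$, there is an integrable mode.*

*Proof.* For a mode $h$ put $V=-\int_\xi^\infty h$. Then
$$\lambda V=(c-f'(\phi))V'-(\rho V')''.\tag{12}$$
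The constant of integration vanishes, as one sees by testing against a bump function translated to $+\infty$.

If $\lambda=0$, then $\rho h$ is a bounded solution of $L(\rho h)=0$ on $(-\ell,\ell)$, hence a multiple of $W'$. Outside a compacton, (12) gives $h=0$.

Let $\lambda\ne0$. For a solution $V$ of (12) on $(-\ell,\ell)$, differentiation shows that
$$[z,V]=\lambda zV+y(\rho V')'-y'\rho V'\tag{13}$$
is constant. The solutions with $[z,V]=0$ form a two-dimensional space $\mathcal N$. The function $a(-\xi)$ solves (12), and $[z,a(-\,\cdot)]=D(\lambda)$.

For a soliton, the solutions of (12) that tend to $0$ at $+\infty$ are the multiples of $a(-\xi)$. If $V,V',V''=O(e^{-\kappa\xi})$ at $-\infty$ for some $\kappa<\mu_0$, then (13) tends to $0$ there. This holds for every mode, so $D(\lambda)=0$. Conversely, for $\lambda>0$ the solutions that decay exponentially at $-\infty$ form a two-dimensional subspace of $\mathcal N$, hence all of $\mathcal N$. So $D(\lambda)=0$ yields an integrable mode.

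For a compacton, call $V$ *regular* at an edge if $V'$ is integrable there and $\rho V'$ and $(\rho V')'$ tend to $0$. A mode is regular at both edges, because (12) makes $\rho V'$ a $C^1$ function on $\mathbb R$ that vanishes outside $(-\ell,\ell)$. Solutions regular at $-\ell$ lie in $\mathcal N$, since $z,y,y'\to0$.

One regular solution is the function $a$ belonging to the parameter $-\lambda$. A second is the fixed point of
$$V=1+\lambda\int_{-\ell}^\xi\phi'(s)\,B(s)\,ds,\qquad B(s)=\int_s^{\xi_1}W'(t)^{-2}\Big(\int_{-\ell}^tW'V\Big)dt.$$
By Fubini's theorem this map has Lipschitz constant at most $|\lambda|\int_{-\ell}^{\xi_1}\phi W/W'^2$ in the supremum norm. By (5) it is a contraction when $\xi_1$ is near $-\ell$. The same bound shows that $V'$ is integrable. Also $B=o(d^{-\sigma})$ and $B'=O(d^{-\sigma})$, so $\rho V'=\lambda W'B$ and its derivative tend to $0$.

Thus $\mathcal N$ consists exactly of the solutions regular at $-\ell$, and those that vanish at $-\ell$ form a line. This holds for every complex $\lambda\neq0$. By reflection, the solutions that are regular and vanish at $\ell$ are the multiples of $a(-\xi)$.

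Outside the compacton, (12) reads $\lambda V=cV'$. So a mode has $V=0$ for $\xi\ge\ell$, it is determined by its restriction to $(-\ell,\ell)$, and $D(\lambda)=0$. Conversely, let $\lambda>0$ and $D(\lambda)=0$. Then $V=a(-\xi)$ is regular at both edges. Extend it by $0$ on the right and by $V(-\ell)e^{\lambda(\xi+\ell)/c}$ on the left. This solves (12) on $\mathbb R$, and $V'$ is an integrable mode. ∎

## 3. Phase-space analysis of the eigenvalue problem

The system (9) has an invariant region in the space of the phases of its components.

**Lemma 2.** *Let $\lambda\ne0$ have argument $\theta\in(0,\pi/2]$. At $\xi=0$ the numbers $a,w,z,y$ are nonzero, and*
$$\arg\frac aw,\ \arg\frac zy\in(-\theta,0],\qquad\operatorname{Im}\frac{w'}w\ge0,\qquad\operatorname{Im}\frac{y'}y\ge0.$$
*For $\lambda>0$, the functions $a,w,z,y$ are positive on $(-\ell,0]$.*

*Proof.* Put $X_1=Y_2/Y_1$, $X_2=Y_3/Y_2$ and $X_3=\lambda Y_1/Y_3$. Let $\theta_i=\arg X_i$, and note that $X_1X_2X_3=\lambda$.

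Near $-\ell$ the three angles are positive and have sum $\theta$. For a compacton this follows from (11): $\theta_1$ and $\theta_3$ are asymptotic to positive multiples of $d$, and $\theta_2\to\theta$. For a soliton, the angles tend to the arguments of $\mu$, $\mu-\mu_0$ and $\mu+\mu_0$. These lie in $(-\pi/2,\pi/2)$ and have a common sign. By (10) their sum is $\theta$, so the sign is positive.

By (9), the logarithmic derivatives of $Y_1,Y_2,Y_3$ are $\alpha X_1$, $X_2/W'^2$ and $\gamma X_3$. Hence
$$\begin{aligned}
\theta_1'&=W'^{-2}|X_2|\sin\theta_2-\alpha|X_1|\sin\theta_1,\\
\theta_2'&=\gamma|X_3|\sin\theta_3-W'^{-2}|X_2|\sin\theta_2,\\
\theta_3'&=\alpha|X_1|\sin\theta_1-\gamma|X_3|\sin\theta_3.
\end{aligned}$$
As long as the angles are positive, each is less than $\pi/2$. Then every $|Y_i|$ increases, and $\theta_i'\ge-C\theta_i$ on compact subintervals of $(-\ell,0)$. Therefore the angles stay positive on all of $(-\ell,0)$.

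The components $Y_1$ and $Y_3$ are smooth up to $\xi=0$, and they are nonzero there because their moduli increase. So $X_3$ is bounded near $0$, and $\theta_3'\ge-C\theta_3$ holds up to $0$. This gives $0<\theta_3(0)\le\theta$.

Since $Y_3(0)=\nu w(0)$, we get $\arg(a/w)=\theta_3(0)-\theta$ at $\xi=0$. Also $\operatorname{Im}(w'/w)=\operatorname{Im}X_2/W'^2>0$ on $(-\ell,0)$, and we pass to the limit. The same argument applies to $z$ and $y$. For $\lambda>0$ the $Y_i$ start positive and increase. ∎

With all functions evaluated at $\xi=0$, put $p=z/y$, $q=a/w$ and
$$H(\lambda)=\frac{D(\lambda)}{yw}=\lambda pq+\frac{w'}w+\frac{y'}y.\tag{14}$$
By Lemma 2 and complex conjugation, $H$ is analytic for $\operatorname{Re}\lambda\ge0$, $\lambda\ne0$, and has there the same zeros as $D$. It is real for $\lambda>0$, and it does not depend on the normalization of $a$ or $z$.

The next identity takes the place of energy conservation.

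**Lemma 3.** *For $\omega>0$,*
$$H(i\omega)=2i\omega\,p\operatorname{Re}q+2\operatorname{Re}\frac{w'}w.\tag{15}$$
*In particular, $\operatorname{Im}H(i\omega)=2\omega\operatorname{Re}p\operatorname{Re}q>0$.*

*Proof.* For $\lambda=i\omega$ the conjugate function $\bar a$ solves (12). Letting $\xi\to-\ell$ in (13) gives $[z,\bar a]=0$. At $\xi=0$ this says $y'/y=\bar w'/\bar w+\lambda p\bar q$. Substitution in (14) gives (15). Lemma 2 gives $\operatorname{Re}p>0$ and $\operatorname{Re}q>0$. ∎

**Lemma 4.** *The function $H$ is analytic at $0$, and $H(0)$ is a positive multiple of $P'(c)$. For large real $\lambda$, $H(\lambda)>0$.*

*Proof.* Write $a=\phi+\lambda a_1+O(\lambda^2)$. Then $L(\rho a_1')=-\phi$. By (7) and boundedness at $-\ell$, the difference $\rho a_1'-\partial_cW$ is a multiple of $W'$. Multiplying $a$ by a factor $1+\text{const}\cdot\lambda$, we arrange that $a_1'=\partial_c\phi$. As $\partial_cW$ is even, $w'(0)=-\nu+O(\lambda^2)$.

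Write $\phi_0=\phi(0)$ and $W_0=W(0)$. With integrals over $(-\ell,0)$, put
$$I_1=\int W'\phi>0,\qquad I_2=\int\phi'W>0,\qquad J=\int W'a_1.$$
Then $I_1+I_2=\phi_0W_0$. The last equation of (9) gives
$$\nu w(0)=\lambda I_1+\lambda^2J+O(\lambda^3),\qquad\nu y(0)=\lambda I_2+O(\lambda^2).$$
So $H$ is meromorphic at $0$. As $\lambda=i\omega\to0$,
$$i\omega p\to\frac{\nu W_0}{I_2},\qquad\operatorname{Re}q\to\frac{\nu\,(a_1(0)I_1-\phi_0J)}{I_1^2},\qquad\operatorname{Re}\frac{w'}w\to\frac{\nu^2J}{I_1^2}.$$
By (15) the singularity is removable, and
$$H(0)=\frac{2\nu^2}{I_1I_2}\big(W_0a_1(0)-J\big)=\frac{2\nu^2}{I_1I_2}\int_{-\ell}^0W\partial_c\phi=\frac{\nu^2}{I_1I_2}P'(c).$$

Now let $\lambda>0$. Fix $\xi_1\in(-\ell,0)$ and normalize $a(0)=1$. The constants below do not depend on $\lambda$. On $[\xi_1,0]$ we have $0<a\le1$, $w>0$, $\int w\le C$ and $w''\ge-Cw$.

Suppose that $w'(0)\le0$. Then $w'\le C$ on $[\xi_1,0]$, and so $w\le C$ on $[\xi_1/2,0]$. Hence $a\ge1/2$ on a fixed interval $[-\delta,0]$. There $w''\ge\lambda/2-C$, so that
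$$2C\ge w(0)-2w(-\delta/2)+w(-\delta)\ge(\lambda/2-C)\,\delta^2/4.$$
This is impossible for large $\lambda$. Thus $w'(0)>0$, and in the same way $y'(0)>0$. All three terms of (14) are then positive. ∎

*Proof of Theorem 1.* We show that $\operatorname{Im}H>0$ in the open first quadrant. The harmonic function $-\operatorname{Im}H$ is continuous on the closed quadrant and is nonpositive on both axes. By Lemma 2, it is at most $|\lambda pq|$ inside.

Lemma 2 also gives $|\arg(\lambda pq)|\le|\arg\lambda|$, so $\lambda pq$ maps the right half-plane into itself. The Schwarz–Pick lemma then gives $|\lambda pq|\le C(1+|\lambda|^2)/\operatorname{Re}\lambda$. Hence
$$-\operatorname{Im}H(Re^{i\theta})\le CR/\cos\theta\qquad(R\ge1).$$

Fix $\lambda_0$ in the quadrant and take $R$ large. The map $\lambda\mapsto\lambda^2$ sends the quarter-disc of radius $R$ onto a half-disc. From the Poisson kernel of the half-disc, harmonic measure at $\lambda_0$ has density at most $CR^{-2}\sin2\theta$ on the arc. Therefore
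$$-\operatorname{Im}H(\lambda_0)\le\frac CR\int_0^{\pi/2}\frac{\sin2\theta}{\cos\theta}\,d\theta\longrightarrow0.$$
Thus $\operatorname{Im}H\ge0$. The inequality is strict by Lemma 3 and the strong maximum principle.

It follows that $H$ has no nonreal zero with $\operatorname{Re}\lambda\ge0$. Hopf's boundary lemma gives $H'(\lambda)>0$ for $\lambda>0$. By Lemma 4, $H$ has no positive zero if $P'(c)\ge0$, and exactly one, which is simple, if $P'(c)<0$. Lemma 1 completes the proof. ∎

Without a conserved energy, the absence of growing modes does not by itself control the flow. For solitons we can control it as follows.

**Theorem 2.** *Let $\phi$ be a soliton with $P'(c)>0$, and let $0<\kappa<\mu_0$. Then (6) generates a strongly continuous semigroup for the norm $\|h\|_\kappa=\|e^{\kappa\xi}h\|_{L^2}$. There are $C,\delta>0$ and bounded linear functionals $\beta_1,\beta_2$ of $h_0$ such that*
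$$\big\|e^{t\mathcal A}h_0-(\beta_1-\beta_2t)\phi'-\beta_2\,\partial_c\phi\big\|_\kappa\le Ce^{-\delta t}\|h_0\|_\kappa\qquad(t\ge0).$$

*Proof.* Use the equivalent inner product with weight $\rho e^{2\kappa\xi}$. Put $\eta=e^{\kappa\xi}\rho h$, and give $\mathcal A$ the domain $\eta\in H^3(\mathbb R)$. Integration by parts gives
$$\operatorname{Re}\langle\mathcal Ah,h\rangle=-3\kappa\int|\eta'|^2+\int\big(\kappa^3-\kappa U+\tfrac12U'\big)|\eta|^2.\tag{16}$$
The last coefficient tends to $-\kappa(\mu_0^2-\kappa^2)<0$ at $\pm\infty$. By ellipticity $\mathcal A$ is closed and its adjoint has the same domain, so the adjoint also satisfies (16).

By the Lumer–Phillips theorem, $\mathcal A$ is therefore the generator of a semigroup of norm at most $e^{-2\delta_0t}$, for some $\delta_0>0$, plus multiplication by a bounded function of compact support. This multiplication is relatively compact. So the spectrum in $\operatorname{Re}\lambda>-2\delta_0$ consists of isolated eigenvalues of finite multiplicity.

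Let $(\lambda-\mathcal A)h=F$ with $\operatorname{Re}\lambda\ge-\delta_0$. Identity (16) and the equation give
$$\|\eta\|_{H^1}+|\lambda|\,\|\eta\|_{H^{-2}}\le C(\|\eta\|_{L^2}+\|F\|_\kappa).$$
Since $\|\eta\|_{L^2}\le\|\eta\|_{H^{-2}}^{1/3}\|\eta\|_{H^1}^{2/3}$, the resolvent is uniformly bounded for large $|\lambda|$ in this half-plane.

The soliton part of the proof of Lemma 1 allows growth like $e^{-\kappa\xi}$ at $-\infty$. Hence $0$ is the only eigenvalue with $\operatorname{Re}\lambda\ge0$, and its eigenspace is spanned by $\phi'$. By (7), $\mathcal A\,\partial_c\phi=-\phi'$. The bounded functional $h\mapsto\int Wh$ vanishes on the range of $\mathcal A$, and it takes the value $P'(c)\ne0$ on $\partial_c\phi$. So the eigenvalue $0$ has algebraic multiplicity two.

On the complementary spectral subspace the resolvent is bounded in $\operatorname{Re}\lambda\ge0$. By the Gearhart–Prüss theorem [17], a semigroup on a Hilbert space with this property decays exponentially. ∎

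## 4. Stability of the $K(n,m)$ waves

It remains to find the sign of $P'$ for (1). We consider compactons and positive solitons. For a soliton, a scaling of $u$, $x$ and $t$ makes $b=1$ and $A=\pm1$.

**Theorem 3.** *Let $n,m>1$.*

*(i) The compactons are spectrally stable if $n\le3m+2$. They have exactly one growing mode if $n>3m+2$.*

*(ii) For $A=-1$, solitons exist exactly for $c>n$, and they are bright ($\phi>1$). They have $P'>0$ for $c$ near $n$, and for every $c$ if $n\le5(m+2)/3$. If $n>3m+2$, they have $P'<0$ for large $c$.*

*(iii) For $A=1$, solitons exist exactly for $-n<c<c_*:=-n(m+1)/(m+n)$, and they are dark ($\phi<1$). They have $P'>0$ for $c$ near $-n$. If $m\ge2$, they have $P'<0$ for $c$ near $c_*$.*

*Proof.* **Compactons.** These have the form $\phi=c^{1/(n-1)}\Phi(c^{(n-m)/(2n-2)}\xi)$. Therefore
$$P(c)=P(1)\,c^{(3m+2-n)/(2n-2)},$$
and (i) follows from Theorem 1.

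**A quadrature for solitons.** Put $k=c+An$ and $r(u)=(u^n-1)/(u-1)$. Define
$$N=\int_1^ums^{m-1}(s-1)\,ds,\qquad S=\int_1^u(r-n)N'\,ds,\qquad Q=\int_1^ur'N\,ds=(r-n)N-S.$$
For $u\ne1$ we have $N>0$, while $S$ and $Q$ have the sign of $u-1$. The first integral (4) becomes $\frac12W'^2=kN+AS$, evaluated at $u=\phi$.

Since $(S/N)'=N'Q/N^2$, the function $T=|S|/N$ increases from $0$ as $u$ moves away from $1$. It tends to $\infty$ as $u\to\infty$, and to $k_*=n(n-1)/(m+n)$ as $u\to0$. A soliton needs $k>0$ and a turning point $T=k$ on the side where $AS<0$. This gives the stated ranges of $c$.

Using $T$ as the variable of integration, we obtain
$$P=\sqrt2\int_0^1\frac{\Lambda(k\tau)\,d\tau}{\sqrt{\tau(1-\tau)}},\qquad\Lambda=\frac{GN\sqrt{|S|}}{(u-1)Q},$$
where $\Lambda$ is regarded as a function of $T$. Hence
$$P'(c)=\sqrt2\int_0^1\Lambda_T(k\tau)\sqrt{\frac{\tau}{1-\tau}}\,d\tau.\tag{17}$$
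Near $T=0$, $\Lambda$ equals $T^{3/2}$ times a smooth positive function. So $P'>0$ for small $k$, for either sign of $A$.

**Bright solitons.** Put $\varepsilon=u-1>0$ and $\vartheta=\varepsilon/u$, and write $E_X=\varepsilon X'/X$ for a positive function $X$ of $u$. We need three bounds.

First, $G=m\varepsilon^2\int_0^1(1-\tau)(1+\tau\varepsilon)^{m-1}d\tau$. So $E_G-2$ is $m-1$ times the mean of $\tau\varepsilon/(1+\tau\varepsilon)\ge\tau\vartheta$ with respect to this integrand. The factor $(1+\tau\varepsilon)^{m-1}$ increases with $\tau$, so the mean of $\tau$ is at least $1/3$. Hence
$$E_G\ge2+(m-1)\vartheta/3.$$

Second, $S'/u^{m+n-1}=m\big(1-nu^{1-n}+(n-1)u^{-n}\big)$ is positive and increasing. Hence $S<uS'/(m+n)$, that is,
$$E_S>(m+n)\vartheta.$$

Third, the function $N=m\varepsilon^2\int_0^1\tau(1+\tau\varepsilon)^{m-1}d\tau$ is log-convex in $\log\varepsilon$, so $E_N$ is nondecreasing. The formula $r'=n(n-1)\int_0^1\tau(1+\tau\varepsilon)^{n-2}d\tau$ gives $E_{r'}\le(n-2)_+\vartheta$. Since $Q=\varepsilon\int_0^1(r'N)(1+\tau\varepsilon)\,d\tau$, the number $E_Q-1$ is a mean of values of $E_{r'}+E_N$ at smaller $\varepsilon$. Hence
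$$E_Q\le1+E_N+(n-2)_+\vartheta.$$

Together these bounds give
$$E_\Lambda=E_G+E_N+\tfrac12E_S-1-E_Q>\vartheta\Big(\frac{m-1}3+\frac{m+n}2-(n-2)_+\Big).$$
The right side is nonnegative when $n\le5(m+2)/3$. Then $\Lambda_T>0$, and (17) gives $P'>0$ for every $c$.

As $u\to\infty$, the functions $G,N,S,Q$ and their derivatives are asymptotic to multiples of powers of $u$. This gives $T\sim Cu^{n-1}$, $\Lambda\sim CT^{-\chi}$ and $T\Lambda_T/\Lambda\to-\chi$, where $\chi=(n-3m-2)/(2n-2)$. If $n>3m+2$, then $0<\chi<1/2$ and $|T\Lambda_T|\le CT^{-\chi}$ for all $T>0$. By dominated convergence in (17), $k^{1+\chi}P'$ has a negative limit as $k\to\infty$.

**Dark solitons.** At $u=0$ we have $N'=S'=0$ and
$$G=\frac m{m+1},\qquad G'=-1,\qquad Q=-\frac{m(n-1)}{(m+1)(m+n)},\qquad Q'=\frac1{m+1}.$$
Therefore
$$\frac{d\log\Lambda}{du}\Big|_{u=0}=-\frac{m+1}m+1+\frac{m+n}{m(n-1)}=\frac{m+1}{m(n-1)}>0.$$
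Also $dT/du\sim-Cu^{m-1}$. So $\Lambda_T\sim-C(k_*-T)^{1/m-1}$ as $T\uparrow k_*$, and $\Lambda_T$ is bounded above on $(0,k_*)$.

For $m\ge2$, the integral of $(k_*-T)^{1/m-3/2}$ diverges at $k_*$. Fatou's lemma, applied to the negative part of the integrand in (17), gives $P'\to-\infty$ as $c\uparrow c_*$. ∎

## 5. Conclusion

One slope decides the spectral stability of every soliton of (2) and every compacton of (1), although the conserved form behind the KdV theory is not available. Oscillatory instabilities and neutral oscillating modes never occur. For $g(u)=u$, Theorem 1 also excludes nonzero imaginary eigenvalues for every smooth $f$ and every speed $c>f'(b)$.

The four equations studied in [1], namely $K(2,2)$, $K(2,3)$, $K(3,2)$ and $K(3,3)$, behave alike. For $A<0$ their compactons are spectrally stable, and all their positive solitons satisfy the decay estimate of Theorem 2. For $A>0$ their shallow dark solitons satisfy the same estimate, while the deepest ones have exactly one growing mode.

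All these statements concern the linearized equation, and for compactons they concern its modes. Nonlinear stability is not claimed. For the soliton speeds not covered by Theorem 3, stability is decided by the sign of the single integral (17).
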